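\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}

\title[Sliding windows and signed fundamental domains]{Sliding windows and signed fundamental domains for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Espinoza and Friedman that certain explicit $k$-rational cones, built from units and ``twisters,'' form a signed fundamental domain for the action on $\R_+^{r_1}\times{\C^*}^{r_2}$ of the totally positive units of a number field $k$ with $r_1\ge1$.

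The simplices underlying their cones are windows of consecutive lattice points for a translation-invariant order. Sliding a window shows at once that they give a periodic triangulation. The signed count then reduces to Stokes' theorem on a ball in $\R^n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The totally positive units of a number field $k$ of degree $n=r_1+2r_2$ act by multiplication on $\R_+^{r_1}\times{\C^*}^{r_2}$. In his work on $L$-functions, Shintani \cite{Sh1,Sh2} proved that finitely many cones with generators in $k$ make up a fundamental domain for this action. For totally real $k$, Colmez \cite{Co1} wrote down such cones for suitable subgroups of finite index.

The restriction on the subgroup disappears if cones may be subtracted as well as added. Finitely many sets $C_\alpha$ with signs $\mu_\alpha=\pm1$ form a \emph{signed fundamental domain} for a group $E$ if, for every point $z$,
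$$
\sum_\alpha\mu_\alpha\sum_{\varepsilon\in E}\chi_{C_\alpha}(\varepsilon z)=1,
$$
and the number of nonzero terms is bounded independently of $z$. Here $\chi$ denotes a characteristic function. For totally real fields, Diaz y Diaz and Friedman \cite{DF} obtained signed domains by degree theory, and Charollois, Dasgupta and Greenberg \cite{CDG} by a cocycle relation (see also \cite{Co2}). Espinoza \cite{Es} allowed one complex place, and Espinoza and Friedman \cite{EF} treated all fields with a real place. Signed cone domains in arbitrary signature are also the subject of the thesis \cite{Th}.

Our purpose is to reprove the main theorem of \cite{EF}, with the same cones, signs and boundary faces. The longest part of the original proof concerns a finite complex $\X\subset\R^{n-1}$, built one dimension at a time, whose boundary must be shown to match up modulo a lattice $\Lambda$. Five properties are carried through the induction. Much of the labor arises because the vertices are sorted by the fractional part of a linear form, and translations do not respect this sorting.

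We sort all lattice points above a simplex by the linear form itself. This order is invariant under translation, and the simplices of \cite{EF} are just its windows of consecutive points. Admitting all windows, we get a periodic complex with no boundary to match. One statement remains to be proved: every point has unique barycentric coordinates.

The topology shrinks as well. The map $f$ parametrizing the cones is now defined on all of $\R^n$, and we compare it with an exponential map $g$. Taking the logarithm of $f/g$ gives
$$
f=g\circ\Phi,\qquad \Phi:\R^n\to\R^n,\qquad \Phi-\id\ \text{ bounded}.
$$
The signed count is then the number of solutions of $\Phi(\xi)=\eta$, weighted by the sign of the Jacobian, and Stokes' theorem shows that this is $1$. Quotient manifolds, proper homotopies and homological degree theory are not needed.

Several ingredients are borrowed. The maps $f$ and $g$ and the half-plane estimate in Lemma \ref{Lift} come from \cite{EF}. The idea of reading the count as a degree, and the use of the trace form in \S\ref{Cones}, come from \cite{DF}. The rule for boundary faces is due to Colmez, and we use it in the limit form of \cite[\S1.1]{CDG}. Lemma \ref{Degree} is classical, and its proof follows Lax \cite{La}. Windows are visible in the cubic example in the introduction to \cite{Es}, and they are akin to the cyclic words that encode triangulated circle bundles \cite{MS}. The contribution here is to use them to replace \cite[\S3]{EF} by Proposition \ref{Windows}, and to make the count in $\R^n$. No result of the papers just cited is assumed.

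\section{Signed fundamental domain}

We recall the construction of \cite[\S2]{EF}. Regard $k$ as a subset of the ring $V:=k\otimes\R=\R^{r_1}\times\C^{r_2}$, and let $V_+:=\R_+^{r_1}\times{\C^*}^{r_2}$. The components of $z\in V$ are written $z^{(j)}$, and $e_j\in V$ has $j$-th component $1$ and all others $0$. Determinants in $V$ refer to the real basis
$$
e_1,\dots,e_{r_1},\ e_{r_1+1},\,ie_{r_1+1},\ \dots,\ e_{r_1+r_2},\,ie_{r_1+r_2}.
$$
The coordinates of $x\in\R^p$ are written $x[1],\dots,x[p]$. Logarithms and arguments are principal, and $\exp$ and $\log$ act on $V$ and $V_+$ componentwise.

Put $r:=r_1+r_2-1$. Fix independent totally positive units $\varepsilon_1,\dots,\varepsilon_r$, generating a group $E$, and integers $N_1,\dots,N_{r_2}\ge3$.

\subsection{The complex $\X$}\label{Complex}
For $1\le p\le n-1=r+r_2$, define an integer $Q_p$ and a linear form $\omega_{p-1}$ on $\R^{p-1}$ as follows. If $p\le r$, let $Q_p:=1$ and $\omega_{p-1}:=0$. If $p=r+j$ with $j\ge1$, let
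$$
Q_p:=N_j,\qquad \omega_{p-1}(x):=\frac{N_j}{2\pi}\sum_{\ell=1}^r x[\ell]\arg\varepsilon_\ell^{(r_1+j)}.
$$
Set $\Lambda_p:=Q_1\Z\times\cdots\times Q_p\Z$ and $\Lambda:=\Lambda_{n-1}$. For distinct $u,u'\in\Z^p$, write $u\prec u'$ if $u$ is the larger at the first coordinate where they differ.\footnote{In \cite{EF} vertices are ordered recursively, first by their projections and then by decreasing last coordinate. Unwinding the recursion gives $\prec$.}

We define families $X_p$ of $(p+1)$-element subsets of $\Z^p$, starting from $X_0:=\{\{0\}\}$. For $u\in\Z^{p-1}$, let $A(u)\in(0,1]$ be congruent to $\omega_{p-1}(u)$ modulo $\Z$, and put $b(u):=A(u)-\omega_{p-1}(u)\in\Z$. Number the elements $u_0,\dots,u_{p-1}$ of each $S\in X_{p-1}$ by increasing value of $A$, breaking ties by $\prec$. Then $X_p$ consists of the sets
\begin{equation}\label{EFsimplex}
\big\{u_i\times(b(u_i)+\ell)\,\big|\,i\le j\big\}\ \cup\ \big\{u_i\times(b(u_i)+\ell-1)\,\big|\,i\ge j\big\},
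\end{equation}
where $S\in X_{p-1}$, $0\le j<p$ and $0\le\ell<Q_p$.

Write the $(n-1)!\prod_jN_j$ members of $X_{n-1}$ as $\{v_{0,\alpha},\dots,v_{n-1,\alpha}\}$, with $\alpha\in\I$. Their convex hulls $\X_\alpha\subset\R^{n-1}$ form the complex $\X$.

\subsection{Twisters}
A \emph{twister function} is a $\Lambda$-periodic map $\beta:\Z^{n-1}\to k\cap V_+$ such that, for all $v\in\Z^{n-1}$ and $1\le j\le r_2$,
\begin{equation}\label{twister}
\Big|\arg\Big(\beta(v)^{(r_1+j)}\,\e^{-2\pi i v[r+j]/N_j}\Big)\Big|<\frac\pi2-\frac{\pi}{N_j}.
\end{equation}
Such functions exist because $k$ is dense in $V$. Fix one, and let
$$
w(v):=\beta(v)\prod_{\ell=1}^r\varepsilon_\ell^{v[\ell]}\in k\cap V_+,\qquad w_{\ell,\alpha}:=w(v_{\ell,\alpha}).
$$

\subsection{Signs}
Let $R$ be the square matrix of size $r+1$ with first row $(1,\dots,1)$ and remaining rows $\big(\log|\varepsilon_\ell^{(j)}|\big)_j$, for $1\le\ell\le r$. It is invertible, since $\det R$ is a nonzero multiple of the regulator of the $\varepsilon_\ell$. Let $V_\alpha$ have columns $v_{\ell,\alpha}-v_{0,\alpha}$ $(1\le\ell\le n-1)$, and let $W_\alpha$ have rows $w_{\ell,\alpha}$ $(0\le\ell\le n-1)$. Define
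$$
\mu_\alpha:=(-1)^{r_2(r_2-1)/2}\sign\big(\det R\,\det V_\alpha\,\det W_\alpha\big).
$$
We shall see in \S\ref{Sliding} that $\det V_\alpha\ne0$. So $\mu_\alpha\ne0$ exactly when the $w_{\ell,\alpha}$ form a basis of $V$.

\subsection{Cones}\label{Cones}
Let $\overline C_\alpha$ be the set of nonzero vectors $\sum_\ell c_\ell w_{\ell,\alpha}$ with all $c_\ell\ge0$. Suppose $\mu_\alpha\ne0$. Then the interior $C_\alpha^\circ$ of $\overline C_\alpha$ is given by $c_\ell>0$ for all $\ell$. Extend the trace of $k/\Q$ to a linear form $\Tr$ on $V$, and let $w^*_{\ell,\alpha}\in k^*$ be the basis dual to the $w_{\ell,\alpha}$ for the trace form. If $r_1\ge1$, then
\begin{equation}\label{trace}
\Tr(ae_1)=a^{(1)}\ne0\qquad\qquad(a\in k^*).
\end{equation}
Hence $e_1=\sum_\ell y_{\ell,\alpha}w_{\ell,\alpha}$ with $y_{\ell,\alpha}=\Tr(w^*_{\ell,\alpha}e_1)\ne0$. Define
$$
C_\alpha:=\Big\{\sum_\ell c_\ell w_{\ell,\alpha}\in\overline C_\alpha\,\Big|\ c_\ell>0\text{ whenever }y_{\ell,\alpha}<0\Big\}.
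$$

\begin{theo}[Espinoza and Friedman]\label{Main}
Assume $r_1\ge1$. The $k$-rational cones $C_\alpha$ with $\mu_\alpha\ne0$ lie in $V_+$, and every $z\in V_+$ satisfies
\begin{equation}\label{Count}
\sum_{\substack{\alpha\in\I\\ \mu_\alpha\ne0}}\mu_\alpha\sum_{\varepsilon\in E}\chi_{C_\alpha}(\varepsilon z)=1.
\end{equation}
The number of nonzero terms is bounded independently of $z$.
\end{theo}

We triangulate $\R^{n-1}$ in \S\ref{Triangulation} and make the count in \S\ref{Counting}.

\section{A periodic triangulation}\label{Triangulation}

\subsection{Windows}
Fix $1\le p\le n-1$. Let $\pr:\R^p\to\R^{p-1}$ forget the last coordinate, and let $\delta:=(0,\dots,0,1)\in\Z^p$. For any $x$ with at least $p$ coordinates, put
$$
\Omega_p(x):=x[p]+\omega_{p-1}(x[1],\dots,x[p-1]).
$$
Order $\Z^p$ by declaring $a<a'$ if $\Omega_p(a)<\Omega_p(a')$, or if $\Omega_p(a)=\Omega_p(a')$ and $\pr a\prec\pr a'$. This is a total order, invariant under all translations of $\Z^p$.

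Given any $p$-element set $S\subset\Z^{p-1}$, number its elements $u_i$ as in \S\ref{Complex} and put
$$
a_{i+p\ell}:=u_i\times(b(u_i)+\ell)\qquad\qquad(0\le i<p,\ \ell\in\Z).
$$
As $\Omega_p(a_{i+p\ell})=A(u_i)+\ell\in(\ell,\ell+1]$, the sequence $(a_m)_{m\in\Z}$ lists $S\times\Z$ in increasing order. Also $a_{m+p}=a_m+\delta$. The \emph{windows over $S$} are the sets
\begin{equation}\label{window}
\sigma_m:=\{a_{m-p},\dots,a_m\}=\{a\in S\times\Z\mid a_m-\delta\le a\le a_m\}\qquad(m\in\Z).
\end{equation}
The set \eqref{EFsimplex} is $\sigma_{j+p\ell}$. Thus $X_p$ consists of the windows $\sigma_m$ with $0\le m<pQ_p$ over the members of $X_{p-1}$.

Let $K_0:=X_0$, and let $K_p$ be the family of \emph{all} windows over members of $K_{p-1}$.

\subsection{Barycentric coordinates}\label{Sliding}
A formal convex combination of points of $\Z^p$ is called \emph{admissible} if its support (the set of points with nonzero coefficient) lies in a member of $K_p$.

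\begin{prop}\label{Windows}
The following hold for $0\le p\le n-1$.

\noindent$(i)$ $K_p$ is stable under translation by $\Z^p$, and each of its members is uniquely of the form $\sigma+\lambda$ with $\sigma\in X_p$ and $\lambda\in\Lambda_p$.

\noindent$(ii)$ For $1\le q\le p$, the form $\Omega_q$ maps each member of $K_p$ into a closed interval of length $1$.

\noindent$(iii)$ Each $x\in\R^p$ is the value of exactly one admissible combination.
\end{prop}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial.

$(i)$ The last expression in \eqref{window} shows that translation by $a\in\Z^p$ takes windows over $S$ to windows over $S+\pr a$. Given a member of $K_p$, a unique element of $\Lambda_{p-1}\times0$ moves it over a member of $X_{p-1}$. Since $\sigma_m+Q_p\delta=\sigma_{m+pQ_p}$, a unique multiple of $Q_p\delta$ then brings its index into $[0,pQ_p)$.

$(ii)$ For $q=p$ this follows from \eqref{window}. For $q<p$, project to $K_{p-1}$.

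$(iii)$ Write $x=s\times t$. Let $D=\sum_{u\in S}d(u)u$, with $S\in K_{p-1}$, be the unique admissible combination with value $s$. An admissible combination with value $x$ must project to $D$, so its support lies in $S\times\Z$. If $a_m$ is the largest point of this support, then by \eqref{window} all its points are at least $a_m-\delta$. The support therefore lies in the window $\sigma_m$ over $S$.

It remains to list the combinations of these windows that project to $D$. Put $d_m:=d(\pr a_m)$. The projection $\sigma_m\to S$ identifies only the two ends of the window, so the combinations in question are
$$
P_m(\theta):=(d_m-\theta)\,a_{m-p}+\sum_{m-p<i<m}d_i\,a_i+\theta\,a_m\qquad(m\in\Z,\ 0\le\theta\le d_m).
$$
As $a_m-a_{m-p}=\delta$, the value of $P_m(\theta)$ is $s\times(t_m+\theta)$ for some $t_m$ independent of $\theta$. Moreover, $P_m(d_m)$ and $P_{m+1}(0)$ are the same formal combination. Hence $t_{m+1}=t_m+d_m$ and $t_{m+p}=t_m+1$. The $P_m$ thus join into a single path, along which the last coordinate of the value increases at unit speed from $-\infty$ to $\infty$. Exactly one combination on this path has value $s\times t$.
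\end{proof}

By $(iii)$, the members of $K_{n-1}$ are affinely independent, since otherwise a centroid would be the value of two admissible combinations. In particular, $\det V_\alpha\ne0$. By $(i)$ and $(iii)$, the simplices $\X_\alpha+\lambda$ $(\alpha\in\I,\ \lambda\in\Lambda)$ form a locally finite cover of $\R^{n-1}$, and a point in the interior $\X_\alpha^\circ+\lambda$ of one of them belongs to no other.

\section{The signed count}\label{Counting}

\subsection{The map $\Phi$}
Write points of $\R^n$ as $y\times x$, with $y\in\R$ and $x\in\R^{n-1}$, and identify $\Lambda$ with $0\times\Lambda$. Define a linear map $L:\R^n\to V$ by
$$
L(y\times x):=y\cdot1+\sum_{\ell=1}^r x[\ell]\log\varepsilon_\ell+\sum_{j=1}^{r_2}\frac{2\pi i\,x[r+j]}{N_j}\,e_{r_1+j}.
$$
Moving the imaginary coordinates of $V$ to the end takes $r_2(r_2-1)/2$ transpositions and makes the matrix of $L$ block triangular. We find
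\begin{equation}\label{detL}
\det L=(-1)^{r_2(r_2-1)/2}\det R\,\prod_{j=1}^{r_2}\frac{2\pi}{N_j}\ne0.
\end{equation}
So $g:=\exp\circ L:\R^n\to V_+$ is a surjective homomorphism whose kernel lies in $\Lambda$. As $g(\lambda)=\prod_\ell\varepsilon_\ell^{\lambda[\ell]}$ for $\lambda\in\Lambda$, we have $g^{-1}(E)=\Lambda$.

If $\sum_vc_vv$ is the admissible combination with value $x$, let
$$
f(y\times x):=\e^y\sum_vc_v\,w(v).
$$
Over each closed simplex, $f$ is $\e^y$ times an affine function of $x$, so $f:\R^n\to V$ is continuous. Proposition \ref{Windows} $(i)$ and the periodicity of $\beta$ give
\begin{equation}\label{equivariant}
f(\xi+\lambda)=g(\lambda)f(\xi)\qquad\qquad(\xi\in\R^n,\ \lambda\in\Lambda).
\end{equation}

\begin{lemm}\label{Lift}
$(i)$ We have $f(\R\times\X_\alpha)=\overline C_\alpha\subset V_+$.

\noindent$(ii)$ There is a continuous $\Phi:\R^n\to\R^n$ such that $f=g\circ\Phi$ and $\Phi-\id$ is bounded and $\Lambda$-periodic.

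\noindent$(iii)$ If $\mu_\alpha\ne0$, then $f$ maps $\R\times\X_\alpha^\circ$ bijectively onto $C_\alpha^\circ$. On $\R\times\X_\alpha^\circ$ the map $\Phi$ is smooth and $\sign\det\Phi'=\mu_\alpha$.
\end{lemm}

\begin{proof}
The real components of $f$ and $g$ are positive. Consider the component $r_1+j$ at a point $y\times x\in\R\times\X_\alpha$. By Proposition \ref{Windows} $(ii)$, the function $2\pi\Omega_{r+j}/N_j$ stays within $\pi/N_j$ of a constant $\varphi$ on $\X_\alpha$. Its value at $x$ is an argument of $g(y\times x)^{(r_1+j)}$. By \eqref{twister}, its value at a vertex $v$ differs from an argument of $w(v)^{(r_1+j)}$ by less than $\pi/2-\pi/N_j$. Hence $g(y\times x)^{(r_1+j)}$ and all the $w(v)^{(r_1+j)}$ lie in the open half-plane $\mathrm{Re}(\e^{-i\varphi}\zeta)>0$. By convexity, so does $f(y\times x)^{(r_1+j)}$. This proves $(i)$, and shows that no component of $f/g$ takes a value in $(-\infty,0]$ on $\R\times\X_\alpha$.

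The quotient $f/g$ is independent of $y$, and it is $\Lambda$-periodic by \eqref{equivariant}. So $\log(f/g)$ is defined and continuous on $\R^n$, periodic and bounded. We obtain $(ii)$ on setting
$$
\Phi:=\id+L^{-1}\log(f/g).
$$

In $(iii)$, bijectivity holds because the $w_\ell:=w_{\ell,\alpha}$ form a basis, and smoothness is clear. At $y\times x$, the derivative $f'$ takes $0\times(v_{\ell,\alpha}-v_{0,\alpha})$ to $\e^y(w_\ell-w_0)$, and takes $1\times0$ to $\e^y$ times a convex combination of the $w_\ell$. Therefore
$$
\det f'\cdot\det V_\alpha=\e^{ny}\det(w_0,w_1-w_0,\dots,w_{n-1}-w_0)=\e^{ny}\det W_\alpha.
$$
Now $f=\exp\circ L\circ\Phi$, and $\exp:V\to V_+$ has positive Jacobian. Together with \eqref{detL}, this gives $\sign\det\Phi'=\mu_\alpha$.
\end{proof}

\begin{lemm}\label{Finite}
For $z\in V_+$, the number of $\varepsilon\in E$ with $\varepsilon z\in\overline C_\alpha$ is bounded independently of $z$. Only finitely many such $\varepsilon$ occur as $z$ ranges over a compact subset of $V_+$.
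\end{lemm}

\begin{proof}
Let $\eta=y\times x:=L^{-1}\log z$, and suppose $\varepsilon z=f(\xi)$ with $\xi\in\R\times\X_\alpha$. Then $\lambda:=\Phi(\xi)-\eta$ satisfies $g(\lambda)=\varepsilon$, so $\lambda\in\Lambda$. Since $\Phi-\id$ and $\X_\alpha$ are bounded, $\lambda$ lies in a ball of fixed radius about $-x$ in $\R^{n-1}$. Such a ball contains a bounded number of points of $\Lambda$, and $x$ stays bounded when $z$ stays in a compact set.
\end{proof}

\subsection{Generic points}
The next lemma is the only topological input.

\begin{lemm}\label{Degree}
Let $\Phi=\id+h:\R^n\to\R^n$, with $h$ continuous and bounded, and let $\eta\in\R^n$. Suppose $\Phi$ is smooth with nonzero Jacobian near each point of $F:=\Phi^{-1}(\eta)$. Then $F$ is finite and $\sum_{\xi\in F}\sign\det\Phi'(\xi)=1$.
\end{lemm}

\begin{proof}
The fiber $F$ is closed, discrete and contained in the ball $|\xi-\eta|\le\sup|h|$, so it is finite. Multiplying $h$ by a cutoff function with values in $[0,1]$, equal to $1$ near this ball, leaves $F$ unchanged. So we may assume that $h$ has compact support. Outside any neighborhood of $F$, the function $|\Phi-\eta|$ has a positive lower bound. Hence $F$ is again unchanged if we replace $h$ by a close uniform approximation that is smooth, compactly supported and equal to $h$ near $F$.

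Take a smooth $(n-1)$-form $\psi$ such that $d\psi$ has integral $1$ and is supported very near $\eta$. Let $B$ be a large ball, so that $\Phi=\id$ near $\partial B$. Changing variables near each point of $F$, and then applying Stokes' theorem twice, we get
\[
\sum_{\xi\in F}\sign\det\Phi'(\xi)=\int_B\Phi^*d\psi=\int_{\partial B}\Phi^*\psi=\int_{\partial B}\psi=\int_Bd\psi=1.\qedhere
\]
\end{proof}

Call $z\in V_+$ \emph{generic} if $\Tr(az)\ne0$ for all $a\in k^*$. Multiplication by $E$ preserves genericity. A subset of $k$ that does not span $V$ is orthogonal under the trace form to some $a\in k^*$, so its real span contains no generic point.

\begin{lemm}\label{Generic}
If $z$ is generic, then $\displaystyle\sum_{\mu_\alpha\ne0}\mu_\alpha\sum_{\varepsilon\in E}\chi_{C_\alpha^\circ}(\varepsilon z)=1$.
\end{lemm}

\begin{proof}
Write $z=g(\eta)$. Given $\xi\in\Phi^{-1}(\eta)$, choose $\alpha\in\I$ and $\lambda\in\Lambda$ with $\xi+\lambda\in\R\times\X_\alpha$. The point $f(\xi+\lambda)=g(\lambda)z$ is generic, so the $w_{\ell,\alpha}$ occurring in it with positive coefficient span $V$. Thus $\mu_\alpha\ne0$ and $\xi+\lambda\in\R\times\X^\circ_\alpha$. It follows that $\alpha$ and $\lambda$ are unique. By Lemma \ref{Lift}, $\Phi$ is smooth near $\xi$ and $\sign\det\Phi'(\xi)=\mu_\alpha$.

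We claim that $\xi\mapsto(\alpha,g(\lambda))$ is a bijection from $\Phi^{-1}(\eta)$ onto the set of pairs $(\alpha,\varepsilon)$ with $\mu_\alpha\ne0$ and $\varepsilon z\in C^\circ_\alpha$. Indeed, such a pair determines a unique $\xi'\in\R\times\X_\alpha^\circ$ with $f(\xi')=\varepsilon z$. Its only possible preimage is $\xi=\xi'-\lambda$ with $\lambda=\Phi(\xi')-\eta$. This is a preimage, since $g(\lambda)=\varepsilon$ gives $\lambda\in\Lambda$, whence $\Phi(\xi)=\Phi(\xi')-\lambda=\eta$. Now apply Lemma \ref{Degree}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{End}
In view of Lemmas \ref{Lift} and \ref{Finite}, only \eqref{Count} remains to be proved. Fix $z\in V_+$ and let $z_t:=z+te_1\in V_+$ for $0\le t\le1$. By \eqref{trace}, each $a\in k^*$ gives at most one $t$ with $\Tr(az_t)=0$. So $z_t$ is generic for all but countably many $t$.

Suppose $\mu_\alpha\ne0$ and $\varepsilon\in E$, and write $\varepsilon z=\sum_\ell c_\ell w_{\ell,\alpha}$. Then
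$$
\varepsilon z_t=\sum_\ell\big(c_\ell+t\,\varepsilon^{(1)}y_{\ell,\alpha}\big)w_{\ell,\alpha},\qquad\varepsilon^{(1)}>0.
$$
For small $t>0$, the $\ell$-th coefficient is positive exactly when $c_\ell>0$, or $c_\ell=0$ and $y_{\ell,\alpha}>0$. In other words,
$$
\chi_{C_\alpha}(\varepsilon z)=\chi_{C_\alpha^\circ}(\varepsilon z_t)\qquad\text{for all sufficiently small }t>0.
$$
By Lemma \ref{Finite}, both sides vanish for all $t\in[0,1]$ except for finitely many pairs $(\alpha,\varepsilon)$. We can therefore choose one $t$ that works for all pairs and makes $z_t$ generic. Lemma \ref{Generic}, applied to $z_t$, gives \eqref{Count}.\qed

\subsection{Totally complex fields}
The real place was used only to choose boundary faces. It can be dispensed with if faces may be cut into rational pieces, by a lexicographic perturbation in the spirit of Hill \cite{Hi}. Let $k=\Q(\vartheta)$ be any number field, and let $C'_\alpha$ be the set of $z\in V$ such that, for every $\ell$, the sequence
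$$
\Tr(w^*_{\ell,\alpha}z),\ \Tr(w^*_{\ell,\alpha}\vartheta z),\ \dots,\ \Tr(w^*_{\ell,\alpha}\vartheta^{n-1}z)
$$
has a nonzero term and the first such term is positive. Then $C_\alpha^\circ\subset C'_\alpha\subset\overline C_\alpha$, and $C'_\alpha$ is a finite disjoint union of relatively open $k$-rational polyhedral cones.

For $z\in V_+$ and small $t\ge0$, put $z_t:=z\,(1+t\vartheta+\cdots+t^{n-1}\vartheta^{n-1})\in V_+$. As the $\vartheta^i$ form a basis of $V$, the polynomial $t\mapsto\Tr(az_t)$ is nonzero for each $a\in k^*$. So $z_t$ is again generic for all but countably many $t$, and $\chi_{C'_\alpha}(\varepsilon z)=\chi_{C^\circ_\alpha}(\varepsilon z_t)$ for small $t>0$. The argument of \S\ref{End} now shows that the $C'_\alpha$, with the same signs $\mu_\alpha$, form a signed fundamental domain.

\end{document}
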